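\documentclass[11pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newtheorem{definition}{Definition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\bH}{\bar{H}}
\newcommand{\bb}{\bar{\beta}}
\newcommand{\rd}[1]{\lfloor #1 \rceil}
\newcommand{\step}[1]{\smallskip\emph{\underline{#1:} }}

\begin{document}
\title{The Degrees of Freedom of MIMO Broadcast Channels with No CSIT
and Partial CSIT: Beyond Two Users}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The degrees of freedom (DoF) of the $K$-user multiple-input
multiple-output (MIMO) broadcast channel (BC) are studied when the
error in the channel state information at the transmitter (CSIT) about
user $k$ has variance of order $\mathrm{SNR}^{-\beta_k}$. The case
$\beta_k=0$ includes that of no CSIT. The errors need only be ergodic,
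with finite variance and finite differential entropy rate. An outer
bound is proved for all $K$, all numbers of antennas and all
$\beta_k$. It leads to a necessary and sufficient condition for the
time-division region of Vaze and Varanasi to be the DoF region, with
no symmetry or bounded-density assumption. For three users, the DoF
region is determined for all numbers of antennas and all $\beta_k$;
such a result was previously available for two users. For any number
of users with a common CSIT quality, the sum-DoF are determined for
arbitrary receivers served by a transmitter with at least as many
antennas as they have in total, and for a class of overloaded
channels. In particular, two transmit antennas and three
single-antenna users have $1+\beta+\frac13\min(\beta,1-\beta)$
sum-DoF, which exceeds the rate-splitting value $1+\beta$ for
$0<\beta<1$.
\end{abstract}

\section{Introduction}
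\IEEEPARstart{M}{ultiple} antennas allow a transmitter to separate its
users in space. At high signal-to-noise ratio (SNR), the gain is
measured by the degrees of freedom (DoF), the slopes of the rates
against $\log\mathrm{SNR}$. A broadcast channel (BC) with $M$ transmit
antennas and $N_1,\dots,N_K$ receive antennas has $\min(M,\sum_kN_k)$
sum-DoF under perfect channel state information at the transmitter
(CSIT). Without CSIT, Vaze and Varanasi \cite{VV} proved that the DoF
region shrinks to the time-division region
\begin{equation}\label{eq:td}
\Big\{d\ge0 \;\Big|\; \sum_{k=1}^K\frac{d_k}{\min(M,N_k)}\le1\Big\},
\end{equation}
provided that the channel directions of the users are statistically
indistinguishable. Special cases are due to \cite{JG,HJSV}. The
extension to partial CSIT is raised in the conclusion of \cite{VV}.

For distinguishable users, Lapidoth, Shamai and Wigger \cite{LSW}
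conjectured that two single-antenna users have only one sum-DoF
whenever the fading has finite differential entropy rate given the
CSIT. Davoodi and Jafar \cite{DJ} proved this collapse for bounded
densities by their method of aligned image sets. They also bounded the
sum-DoF of $K$ single-antenna users whose CSIT errors have variances of
order $\mathrm{SNR}^{-\beta_k}$, and Piovano and Clerckx \cite{PC}
obtained the corresponding region for $M\ge K$ by rate splitting. The
method was extended to multi-antenna receivers with finite-precision
CSIT in \cite{DJK}. Conditions for collapse when each coefficient is
known either perfectly or to finite precision are given in \cite{DJT},
and single-antenna users of which only $M$ have partial CSIT are treated
in \cite{PJC}. For arbitrary numbers of antennas and arbitrary
$\beta_k$, the strongest result known to us is the two-user region. It
was achieved by Hao, Rassouli and Clerckx \cite{HRC} and shown to be
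optimal, for bounded densities, by Davoodi and Jafar \cite{DJ2}.

In this paper, we first derive an outer bound for all $K$, $M$, $N_k$
and $\beta_k$ (see Theorem \ref{thm:outer}), under an entropy-rate
hypothesis like that of \cite{LSW}. The main step is to show that
every reliable code assigns to each receiver, in each time slot, a
power level that we call its \emph{cut}. The receiver behaves as if it
decoded the whole transmit signal above its cut, together with a
further $\beta_k$ levels along its estimated channel. The same cuts
serve in all the inequalities, so the BC can be analyzed like a
deterministic one. As a first application, we determine exactly when
(\ref{eq:td}) is the DoF region (see Theorem \ref{thm:td}).

Next, the DoF region of the three-user BC is obtained for all values of
$(M,N_1,N_2,N_3,\beta_1,\beta_2,\beta_3)$ (see Theorem
\ref{thm:three}). This is our main result. Finally, for arbitrary $K$
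and a common CSIT quality, the sum-DoF are found for two classes: (a)
arbitrary $N_k$ with $M\ge\sum_kN_k$ (see Theorem \ref{thm:sum}), and
(b) equal receivers that overload the transmitter by a factor less than
two (see Theorem \ref{thm:over}). The entire region for $K\ge4$ and
general $\beta_k$ is not determined here.

\section{The $K$-User MIMO BC}
\subsection{Channel Model}
At time $t$, user $k$ receives
\begin{equation}\label{eq:model}
Y_k(t)=\big(A_k+P^{-\beta_k/2}G_k(t)\big)X(t)+Z_k(t).
\end{equation}
Here $A_k\in\mathbb{C}^{N_k\times M}$ is a channel estimate known to
all terminals, $G_k(t)$ is the normalized error, $\beta_k\in[0,1]$, and
$Z_k(t)\sim\mathcal{CN}(0,I)$ is i.i.d.\ across time. The transmitter
also has arbitrary side information $\Theta$. Its signal is a function
of $\Theta$ and of independent uniform messages $W=(W_1,\dots,W_K)$,
and satisfies $\frac1n\sum_{t=1}^n\E\|X(t)\|^2\le P$. The receivers
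know $\Theta$ and the collection $\mathbf{G}$ of all errors. The
messages, the noise and the pair $(\Theta,\mathbf{G})$ are independent,
and the law of this pair does not depend on $P$. We assume throughout
that the errors are regular and the estimates generic, in the following
sense.

\begin{definition}[Regular errors]\label{def:reg}
Each process $G_k$ is stationary and ergodic, $\E\|G_k(t)\|^2<\infty$,
and there is a constant $C$ with
$h(G_k(1),\dots,G_k(n)\,|\,\Theta)\ge-Cn$ for all $n$. The errors of
different users may have different laws and may be dependent.
\end{definition}

Let $V=\mathbb{C}^{1\times M}$, let $\A_k\subset V$ be the row space of
$A_k$, and let $r_k=\min(M,N_k)$. Two subspaces are \emph{transversal}
if their sum is $V$ or their intersection is $0$.

\begin{definition}[Generic estimates]\label{def:gen}
Each $\A_k$ has dimension $r_k$ and is transversal to every sum of
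other $\A_j$'s. If $K=3$, it is also transversal to the intersection of
the other two. Almost all $(A_1,\dots,A_K)$ have these properties.
\end{definition}

The DoF region $\mathbf{D}$ is the closure of the set of limits
$\lim_{P\to\infty}(R_1(P),\dots,R_K(P))/\log P$ of rate tuples
achievable with vanishing error probability. Logarithms are natural.

\begin{remark}[Time-varying estimates]
Suppose that the estimates are $L_k(t)A_kT(t)$, where the square
matrices $L_k(t)$ and $T(t)$ are determined by $\Theta$, are bounded
with bounded inverses, and are stationary and ergodic jointly with
$G_k$. Absorbing them into the receivers and the transmitter keeps the
errors regular and changes the power and noise levels by bounded
factors. Our results therefore apply. By the normal form in Section
\ref{sec:inner}, when $K\le3$ or $M\ge\sum_kN_k$, this includes
estimates that vary over any compact set of generic tuples.
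\end{remark}

\subsection{The Outer Bound and the Optimality of Time Division}
\begin{definition}[Cuts]\label{def:cut}
A cut vector is a point $x\in\prod_k[0,1-\beta_k]$. For each depth
$\ell\in(0,1]$, it defines
\[
U_k(\ell)=\begin{cases}V,&\ell\le x_k,\\ \A_k,&x_k<\ell\le x_k+\beta_k,\\
0,&\ell>x_k+\beta_k.\end{cases}
\]
Write $\dim(F|F')=\dim(F+F')-\dim F'$. If $x$ is random and $F(\ell)$
is formed from the $U_j(\ell)$ by sums and intersections, let
\begin{equation}\label{eq:c}
c_k(F)=\E\int_0^{x_k+\beta_k}\dim\big(\A_k\,|\,F(\ell)\big)\,d\ell .
\end{equation}
\end{definition}

\begin{theorem}\label{thm:outer}
For every $d\in\mathbf{D}$ there is a random cut vector such that, for
all sequences $k_1,\dots,k_s$ of distinct users,
\begin{equation}\label{eq:outer}
\sum_{i=1}^sd_{k_i}\le\sum_{i=1}^sc_{k_i}\big(U_{k_1}+\dots+U_{k_{i-1}}\big).
\end{equation}
\end{theorem}
\begin{IEEEproof} See Section \ref{sec:proof}. \end{IEEEproof}

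\begin{theorem}\label{thm:td}
Let $\mathcal{I}=\{k\,|\,\beta_k>0,\ N_k<M\}$. Then $\mathbf{D}$ equals
the region (\ref{eq:td}) if and only if $\mathcal{I}$ is empty or
consists of a single user $k$ with $N_k=\max_jN_j$.
\end{theorem}
\begin{IEEEproof}
The channel matrices have full rank almost surely, so time division
achieves (\ref{eq:td}). Under the stated condition, label the users so
that $r_1\ge\dots\ge r_K$ and $\mathcal{I}\subset\{1\}$. For $k\ge2$,
we then have $U_k(\ell)=V$ for all $\ell\le x_k+\beta_k$. Hence
$c_k(U_{k+1}+\dots+U_K)=r_k\theta_k$, where
\[
\theta_k=\E\big(x_k+\beta_k-\max_{j>k}(x_j+\beta_j)\big)^+
\]
and an empty maximum is $0$. Note that $\sum_k\theta_k\le1$. Theorem
\ref{thm:outer} gives $\sum_{k\ge j}d_k\le\sum_{k\ge j}r_k\theta_k$ for
each $j$. Multiply this by $1/r_j-1/r_{j-1}\ge0$, with $1/r_0=0$, and
sum over $j$ to get $\sum_kd_k/r_k\le1$. Necessity is proved in
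Appendix \ref{app:td}.
\end{IEEEproof}

\begin{remark}[The case of no CSIT]
If $\beta_k=0$, then $A_k$ can be changed at will by shifting $G_k$.
Thus (\ref{eq:td}) is the no-CSIT DoF region whenever the channel
matrices themselves satisfy Definition \ref{def:reg}. For fading of
finite variance this contains \cite[Theorem 1]{VV}, without its
requirement of a common law for the directions. It also gives the
complex-valued form of the conjecture of \cite{LSW} without the bounded
densities assumed in \cite{DJ}. The generalizations in \cite{VV} allow
certain singular laws as well, and those are not covered here.
\end{remark}

\subsection{Proof of Theorem \ref{thm:outer}}\label{sec:proof}
Step I counts quantized versions of the transmit signal. Step II
extracts the cuts from a given code, and Step III derives
(\ref{eq:outer}).

\step{Notation} Fix $P\ge16$ and a reliable sequence of codes of
blocklength $n$. Constants $C$ do not depend on $n$, $P$ or the code.
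Rounding to the nearest Gaussian integers is denoted by $\rd{\cdot}$.
Let $\delta(\ell)=P^{(1-\ell)/2}$ and $J_0=(\rd{X(t)/\delta(0)})_{t\le n}$.
The power constraint gives $H(J_0)\le Cn$. In Step II we shall choose
cuts $x_k(t)$ that are functions of $(W,\Theta)$, each with at most
$1+\log_2P$ possible values. Let $J$ consist of $\Theta$, $J_0$ and all
these cuts, so that
\begin{equation}\label{eq:J}
H(J|\Theta)\le Cn\log\log P.
\end{equation}
Put $\bH(\cdot|\cdot)=H(\cdot|\cdot,J)/(n\log P)$, and define $\bar I$
likewise. We write $a\lesssim b$ if $a\le b+C\log\log P/\log P+o(1)$ as
$n\to\infty$. The random cut vector in (\ref{eq:c}) is $x(t)$ with $t$
uniform on $\{1,\dots,n\}$. Whenever $t$ is omitted, $\E$ includes this
average over $t$.

\step{Step I} Let $\mathcal{L}$ be the finite family of all sums of
intersections of $0,V,\A_1,\dots,\A_K$. A \emph{profile} $F$ assigns to
each $t$ a nonincreasing left-continuous step function
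$F(t,\cdot):(0,1]\to\mathcal{L}$ that is determined by $J$. For
$B\in\mathcal{L}$, let $X_B$ list the products $bX$ over a fixed
orthonormal basis of $B$. Define $[F]$ as the list of the vectors
$\rd{X_{F(t,\ell)}(t)/\delta(\ell)}$, over all $t$ and all right
endpoints $\ell$ of steps of $F(t,\cdot)$.

\begin{lemma}\label{lem:count}
For profiles $F,F_1,\dots,F_s$ with $s\le K$,
\[
\bH\big([F]\,\big|\,[F_1],\dots,[F_s]\big)\lesssim
\E\int_0^1\dim(F\,|\,F_1+\dots+F_s)\,d\ell .
\]
\end{lemma}
\begin{IEEEproof}
Fix $t$ and the conditioning variables, and put $F'=\sum_jF_j$. Let
$0=\ell_0<\ell_1<\dots$ be the endpoints of all the steps; their number
is bounded. Reveal $\rd{X_{F(\ell_i)}/\delta(\ell_i)}$ for
$i=1,2,\dots$ in turn. Before stage $i$, the vector $X_{F(\ell_i)}$ is
known to within $C\delta(\ell_{i-1})$, from $J_0$ if $i=1$ and from the
previous stage otherwise. Its component along
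$F(\ell_i)\cap F'(\ell_i)$ is known to within $C\delta(\ell_i)$. So
stage $i$ has at most
$CP^{(\ell_i-\ell_{i-1})\dim(F(\ell_i)|F'(\ell_i))}$ outcomes. The
constants are uniform because $\mathcal{L}$ is finite. Summing the
logarithms over $i$ and $t$ gives the lemma.
\end{IEEEproof}

\step{Step II} Let $S_k=[U_k]$. For $\xi\in[0,1-\beta_k]^n$, let
$U_k^\xi$ be the profile $U_k$ with $x_k(t)$ replaced by $\xi(t)$. The
following is the key lemma.

\begin{lemma}\label{lem:cut}
The cuts can be chosen so that, for every $k$ and every $\xi$
determined by $J$,
\begin{equation}\label{eq:key}
\bH(W_k|S_k)+\bH(S_k)-\bH([U_k^\xi])\lesssim N_k\,\E(x_k-\xi).
\end{equation}
\end{lemma}

Like the aligned image sets argument \cite{DJ}, the proof averages over
the channel the chance that two codewords are confused. The resulting
kernel is related to the dimension profiles of Falconer and Howroyd
\cite{FH}. The additional step here is to keep the dominant scale of
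this kernel as a random variable.

\begin{IEEEproof}
Drop the index $k$ from $A,\beta,N,G,Y,Z$, and let $Y$ and $Z$ denote
whole blocks. Put $\varepsilon=P^{-\beta/2}$ and
$\sigma_\xi(t)=\delta(\xi(t)+\beta)\ge1$. Let $B$ be the matrix
obtained by stacking $A$ and $\varepsilon I_M$, and define
\[
S^\xi=\big(\rd{BX(t)/\sigma_\xi(t)}\big)_{t\le n},\qquad
\Gamma(\xi)=N\sum_t\log\sigma_\xi^2(t).
\]
Thus $S^\xi$ specifies $AX$ to precision $\delta(\xi+\beta)$ and $X$ to
precision $\delta(\xi)$. Given $J$, each of $S^\xi$ and $[U_k^\xi]$
determines the other up to $C^n$ possibilities.

\step{Step II.a} From $(S^\xi,J,\mathbf{G})$ one can compute
$(A+\varepsilon G(t))X(t)$ to within $C(1+\|G(t)\|)\sigma_\xi(t)$. The
remaining part of $Y(t)$, divided by $\sigma_\xi(t)$, has bounded
second moment. The Gaussian maximum-entropy bound and (\ref{eq:J})
therefore give
\begin{equation}\label{eq:up}
I(W;Y|\mathbf{G},\Theta)\le H(S^\xi|J)+\E\,\Gamma(\xi)+Cn\log\log P .
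\end{equation}

\step{Step II.b} We now choose $x_k$. Let $\rho$ be the conditional law
of $W$ given $(W_k,J_0,\Theta)$. Let $X_w$ be the codeword for the
message tuple $w$, put $v_w(t)=X(t)-X_w(t)$, and define
\[
\Psi(g)=\sum_w\rho(w)\prod_t
\exp\big(-\tfrac12\|(A+\varepsilon g(t))v_w(t)\|^2\big).
\]
The likelihood ratio of $w$ to the true tuple is
$\exp(\|Z\|^2-\|Z+\Delta\|^2)$, where
$\Delta(t)=(A+\varepsilon G(t))v_w(t)$. It is at most
$\exp(2\|Z\|^2-\frac12\|\Delta\|^2)$. Since $J_0$ is a function of
$(W,\Theta)$,
\[
I(W;Y|W_k,\mathbf{G},\Theta)\ge I(W;Y|W_k,J_0,\mathbf{G},\Theta)
\ge-\E\log\Psi(G)-2nN .
\]
Let $\omega$ be the law of $n$ matrices with i.i.d.\
$\mathcal{CN}(0,1)$ entries. By Definition \ref{def:reg}, the
divergence of the conditional law of $(G(t))_{t\le n}$ given $\Theta$
from $\omega$ has mean at most $Cn$. Apply the Donsker--Varadhan
inequality $\int f\,d\omega'\le D(\omega'\|\omega)+\log\int e^fd\omega$
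to $f=\log\Psi$, conditionally on $(W,\Theta)$. This yields
\begin{equation}\label{eq:dv}
I(W;Y|W_k,\mathbf{G},\Theta)\ge-\E\log\int\Psi\,d\omega-Cn .
\end{equation}

With $v=v_w(t)$ and $s=\varepsilon^2\|v\|^2$, the Gaussian integral of
one factor of $\Psi$ equals
\begin{equation}\label{eq:ker}
(1+s/2)^{-N}\exp\big(-\|Av\|^2/(2+s)\big).
\end{equation}
If $\rho(w)>0$, the two codewords have the same $J_0$, so
$s\le CP^{1-\beta}$. Hence there is a power of two
$\sigma\in[1,P^{(1-\beta)/2}]$ with $\sigma^2\le1+s\le C\sigma^2$.
Because $\|Bv\|^2=\|Av\|^2+s$, the quantity (\ref{eq:ker}) is at most
\[
C\sigma^{-2N}e^{-\|Bv\|^2/(C\sigma^2)}\le
C'\sigma^{-2N}\kappa\big(\rd{BX(t)/\sigma}-\rd{BX_w(t)/\sigma}\big),
\]
where $\kappa(\zeta)\propto e^{-\|\zeta\|^2/(2C)}$ is a fixed
probability mass function on $\mathbb{Z}[\mathrm{i}]^{N+M}$. Bound each
factor by the sum of this expression over all such $\sigma$, and expand
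the product. We obtain
\begin{equation}\label{eq:mix}
\int\Psi\,d\omega\le C^n\sum_\xi e^{-\Gamma(\xi)}\pi_\xi(S^\xi),\qquad
\pi_\xi(z)=\sum_w\rho(w)\prod_t\kappa\big(z(t)-\rd{BX_w(t)/\sigma_\xi(t)}\big).
\end{equation}
The sum is over the at most $(1+\log_2P)^n$ sequences $\xi$ for which
every $\sigma_\xi(t)$ is a power of two.

Define $x_k$ to be the $\xi$ of the largest term in (\ref{eq:mix}),
breaking ties by a fixed rule. It is a function of $(W,\Theta)$. Now
$\pi_{x_k}$ is a probability mass function determined by $(W_k,J)$, so
$-\E\log\pi_{x_k}(S^{x_k})\ge H(S^{x_k}|W_k,J)$. From (\ref{eq:dv}),
\begin{equation}\label{eq:low}
I(W;Y|W_k,\mathbf{G},\Theta)\ge H(S^{x_k}|W_k,J)+\E\,\Gamma(x_k)-Cn\log\log P .
\end{equation}

\step{Step II.c} By Fano's inequality, the left side of (\ref{eq:up})
exceeds that of (\ref{eq:low}) by at least $nR_k-o(n)$. Moreover,
\[
H(S^{x_k}|W_k,J)\ge H(S^{x_k}|J)+H(W_k|S^{x_k},J)-nR_k .
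\]
On combining these facts, $nR_k$ cancels. Since
$\Gamma(\xi)-\Gamma(x_k)=N\log P\sum_t(x_k(t)-\xi(t))$, we get
(\ref{eq:key}).
\end{IEEEproof}

Taking $\xi=x_k$ in (\ref{eq:key}) gives $\bH(W_k|S_k)\lesssim0$.
Together with (\ref{eq:J}), this shows that for every set $B$ of users,
\begin{equation}\label{eq:rate}
\sum_{k\in B}R_k/\log P\lesssim\bH(S_k,\,k\in B).
\end{equation}

\step{Step III} Above its cut, $S_k$ has $M$ coordinates. The next
lemma shows that only those in $\A_k$ have to be counted.

\begin{lemma}\label{lem:cond}
Let $F=F_1+\dots+F_s$ be a sum of $s\le K$ profiles, and suppose that
$F(t,\ell)$ is transversal to $\A_k$ whenever $\ell\le x_k(t)$. Then
$\bH(S_k\,|\,[F_1],\dots,[F_s])\lesssim c_k(F)$.
\end{lemma}
\begin{IEEEproof}
Let $\xi(t)$ be the largest $\ell\le x_k(t)$ with $F(t,\ell)+\A_k=V$,
or $0$ if there is none. For $\ell\le\xi$ we have
$\dim(V|F)=\dim(\A_k|F)$. So Lemma \ref{lem:count} gives
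\[
\bH([U_k^\xi]\,|\,[F_1],\dots,[F_s])\lesssim
\E\int_0^{\xi+\beta_k}\dim(\A_k|F)\,d\ell .
\]
It also gives $\bH([U_k^\xi]|S_k)\lesssim0$, since $U_k^\xi\subset U_k$.
Hence, by (\ref{eq:key}),
\[
\bH(S_k|[U_k^\xi])\lesssim\bH(S_k)-\bH([U_k^\xi])\lesssim N_k\E(x_k-\xi).
\]
If $\xi(t)<x_k(t)$, then $\A_k\ne V$, so $\dim\A_k=N_k$. In that case,
transversality and the monotonicity of $F$ give $F(t,\ell)\cap\A_k=0$
for all $\ell>\xi(t)$. Therefore
$N_k(x_k-\xi)=\int_{\xi+\beta_k}^{x_k+\beta_k}\dim(\A_k|F)\,d\ell$ in
all cases. Adding the two displays proves the lemma.
\end{IEEEproof}

Expand (\ref{eq:rate}) by the chain rule in the order $k_1,\dots,k_s$.
By Definition \ref{def:gen}, Lemma \ref{lem:cond} applies to every
term, which gives (\ref{eq:outer}) with $\lesssim$. The integrals in
(\ref{eq:c}) are continuous in $x$, and the laws on a compact box form
a weakly compact set. Passing to subsequences, first as $n\to\infty$
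and then as $P\to\infty$, completes the proof. The same compactness
takes care of the closure in the definition of $\mathbf{D}$.
\hfill\IEEEQED

\section{The Three-User MIMO BC}
\subsection{The DoF Region}
\begin{theorem}\label{thm:three}
Let $K=3$, with arbitrary $M$, $N_k$ and $\beta_k$. A triple $d\ge0$
belongs to $\mathbf{D}$ if and only if there are a random cut vector, a
number $\mu\ge0$, and numbers $m_B\ge0$ indexed by the nonempty sets
$B\subset\{1,2,3\}$, such that
\begin{equation}\label{eq:d}
\sum_{k\in B}d_k\le\mu\min(|B|,2)+\sum_{B'\cap B\ne\emptyset}m_{B'}
\quad\text{for all }B,
\end{equation}
and, for every ordering $(k,i,j)$ of the users,
\begin{align}
m_k&\le c_k(U_i+U_j),\label{eq:h1}\\
m_k+\mu&\le c_k\big((U_k\cap U_i)+(U_k\cap U_j)\big),\label{eq:h2}\\
m_k+\mu+m_{ki}&\le c_k(U_j),\label{eq:h3}\\
m_k+\mu+m_{ki}+m_{kj}&\le c_k(U_i\cap U_j),\label{eq:h4}\\
m_k+\mu+m_{ki}+m_{kj}+m_{123}&\le c_k(0).\label{eq:h5}
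\end{align}
\end{theorem}
\begin{IEEEproof}
See Sections \ref{sec:inner} and \ref{sec:outer}.
\end{IEEEproof}

Here $m_B$ is the amount of data decoded by exactly the users in $B$.
The number $\mu$ counts triples of symbols with zero sum, of which each
user decodes one member.

\begin{remark}[The region is given by a finite linear program]
Let $u_i=\dim U_i$. Then $\dim(U_i+U_j)=\min(M,u_i+u_j)$ and
$\dim(U_i\cap U_j)=(u_i+u_j-M)^+$. Except in (\ref{eq:h2}), the
integrand is $\dim(\A_k|F)=\min(r_k,M-\dim F)$. In (\ref{eq:h2}), it is
$\dim(\A_k|U_i+U_j)$ for $\ell\le x_k$, and
$\dim(\A_k|U_i)+\dim(\A_k|U_j)-\dim(\A_k|U_i\cap U_j)$ for larger
$\ell$. All the integrals are affine on each cell into which the planes
$x_i+a=x_j+b$, with $a\in\{0,\beta_i\}$ and $b\in\{0,\beta_j\}$, divide
the box of cuts. So $x$ may be restricted to the vertices of these
cells. Hence $\mathbf{D}$ is a polytope that depends only on
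$(M,N_k,\beta_k)$, and the size of the program is bounded independently
of these parameters.
\end{remark}

\begin{remark}[Two users]\label{rem:two}
For a silent third user with $U_3=0$, the constraints reduce to
$m_k\le c_k(U_j)$ and $m_k+m_{12}\le c_k(0)$ for $\{k,j\}=\{1,2\}$.
This is the case solved in \cite{HRC,DJ2}.
\end{remark}

\subsection{Proof of the Inner Bound}\label{sec:inner}
We use the classical normal form for three subspaces (type $D_4$ in
\cite{Gab}), which was applied to a different three-user broadcast
problem in \cite{YJ}. It states that $V=\bigoplus_\alpha V_\alpha$ with
$\A_k=\bigoplus_\alpha(\A_k\cap V_\alpha)$ for all $k$, where each
$V_\alpha$ is either a line, or a plane that meets $\A_1,\A_2,\A_3$ in
three distinct lines. After discarding surplus receive antennas and
changing coordinates at all terminals, we may thus assume that
$N_k\le M$, that the $A_k$ are integer matrices, and that the summands
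are coordinate subspaces. Linear algebra in this subsection is over
$\mathbb{Q}$.

\step{Step I} Consider $T$ slots with $L$ levels each, and cut vectors
$x(1),\dots,x(T)$. Let $f_k(t)=\lceil Lx_k(t)\rceil$ and
$e_k(t)=f_k(t)+\lfloor L\beta_k\rfloor\le L$. For $l=1,\dots,L$, let
$U_k(t,l)$ be $V$ if $l\le f_k(t)$, $\A_k$ if $f_k(t)<l\le e_k(t)$, and
$0$ otherwise. The following lemma holds for any $K$ when the $A_k$ are
integer matrices. It is proved in Appendix \ref{app:lin}.

\begin{lemma}\label{lem:lin}
Suppose that subspaces $Q_k\subset\mathbb{Q}^{1\times p}$ and rational
$M\times p$ matrices $\Lambda_{tl}$ satisfy, for all $k$,
\[
\text{(i)}\ \ U_k(t,l)\Lambda_{tl}\subset Q_k\ \text{ for all }t,l,
\qquad
\text{(ii)}\ \ \sum_t\sum_{l\le e_k(t)}\A_k\Lambda_{tl}=Q_k .
\]
Then $\mathbf{D}$ contains every $d\ge0$ such that
$LT\sum_{k\in B}d_k\le\dim\sum_{k\in B}Q_k$ for all $B$.
\end{lemma}

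\step{Step II} Suppose that (\ref{eq:d})--(\ref{eq:h5}) hold. Choose
the $x(t)$ so that their empirical law tends to the law of $x$. As
$L,T\to\infty$, the counts
\begin{equation}\label{eq:disc}
\sum_t\sum_{l\le e_k(t)}\dim(\A_k|F(t,l)),
\end{equation}
divided by $LT$, tend to $c_k(F)$. Fix $\eta>0$. Take
$\lfloor LT(m_B-\eta)^+\rfloor$ vectors, called symbols of type $B$,
and $\lfloor LT(\mu-\eta)^+\rfloor$ pairs $(a_1,a_2)$, all linearly
independent. Complete each pair to a triple by $a_3=-a_1-a_2$. For
large $L$ and $T$, these numbers satisfy (\ref{eq:h1})--(\ref{eq:h5})
with the counts (\ref{eq:disc}) on the right.

Let $Q_k$ be spanned by the symbols of the types $B\ni k$ and by the
members $a_k$ of the triples. Then $\dim\sum_{k\in B}Q_k/(LT)$ is
within $O(\eta)$ of the right side of (\ref{eq:d}). It remains to find
the $\Lambda_{tl}$.

\step{Step III} The families $(\Lambda_{tl})$ that satisfy (i) for all
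users form a rational vector space. On it, (ii) for user $k$ is the
nonvanishing of some minor. A product of nonzero polynomials is
nonzero. So it suffices to satisfy (ii) for one user at a time, say
user 1, subject to (i) for all users.

Choose a basis of $\A_1$ with one vector in each nonzero
$\A_1\cap V_\alpha$. A \emph{position} is a triple $(t,l,h)$ with
$l\le e_1(t)$ and $h$ in this basis; note that $h\in U_1(t,l)$.
Associate a subspace $F$ with each basis vector $a$ of $Q_1$:
\[
\begin{array}{c|ccccc}
a&\text{type }1&a_1\text{ of a triple}&\text{type }12&\text{type }13&\text{type }123\\ \hline
F&U_2+U_3&(U_1\cap U_2)+(U_1\cap U_3)&U_3&U_2&0
\end{array}
\]
Join $a$ to $(t,l,h)$ if $h\notin F(t,l)$. We claim that there is then
a linear map on $V$ that sends $h$ to $a$ and each $U_j(t,l)$ into
$Q_j$. Take a functional $\phi$ with $\phi(h)=1$ that vanishes on $F$.
For a symbol of type $B$, the map $v\mapsto\phi(v)a$ works. For a
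triple, choose functionals $\phi_2,\phi_3$ that agree with $\phi$ on
$U_1$ and vanish on $U_2,U_3$, respectively. They exist because $\phi$
vanishes on $U_1\cap U_2$ and on $U_1\cap U_3$. Then
$v\mapsto-\phi_3(v)a_2-\phi_2(v)a_3$ works.

Every $F$ above is a direct sum over the $V_\alpha$, so the number of
neighbors of $a$ is the count (\ref{eq:disc}). The neighborhoods
increase from left to right in the table, except that those of types
$12$ and $13$ need not be comparable. Their union is
$\{h\notin U_2\cap U_3\}$. Hall's conditions for matching the basis of
$Q_1$ into the positions are therefore exactly the discrete forms of
(\ref{eq:h1})--(\ref{eq:h5}) for $k=1$, and a matching exists. Define
$\Lambda_{tl}$ on each summand that contains a matched $h$ by
restricting the map of the claim, and let it be zero on the other
summands. Each $U_j$ is a direct sum over the $V_\alpha$, so (i) holds.
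Also, (ii) holds for user 1. Lemma \ref{lem:lin} and $\eta\to0$ finish
the proof. \hfill\IEEEQED

\subsection{Proof of the Outer Bound}\label{sec:outer}
We use the cuts and the notation of Section \ref{sec:proof}. The
decomposition of three entropies below is standard (cf.\ \cite{HRSV}),
and the use of commonly known variables is in the spirit of \cite{GT}.
Let $K_{ij}=[U_i\cap U_j]$ and $K_0=[U_1\cap U_2\cap U_3]$. By Lemma
\ref{lem:count}, $\bH(K_{ij}|S_i)\lesssim0$ and
$\bH(K_0|K_{ij})\lesssim0$. With $I_{ij}=\bar I(S_i;S_j)$, it follows
that
\begin{equation}\label{eq:com}
\bH(K_0)\lesssim\bH(K_{ij})\lesssim I_{ij},\qquad
\bH(K_{ki},K_{kj})+\bH(K_0)\lesssim I_{ki}+I_{kj}.
\end{equation}
Let $I_0=I_{12}-\bar I(S_1;S_2|S_3)$, which is symmetric in the users.
Define
\[
m_{123}=\max\{I_0,\bH(K_0)\},\quad \mu=m_{123}-I_0,\quad
m_{ij}=I_{ij}-m_{123},\quad m_k=\bH(S_k|S_i,S_j).
\]
Then $m_{123},\mu,m_k\ge0$. Also $m_{ij}\gtrsim0$, by (\ref{eq:com})
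and $I_0\le I_{ij}$. The chain rule gives
\[
\bH(S_k)=m_k+I_{ki}+I_{kj}-I_0=m_k+\mu+m_{ki}+m_{kj}+m_{123}.
\]
Further, $\bH(S_i,S_j)=\bH(S_i)+\bH(S_j)-I_{ij}$ and
$\bH(S_1,S_2,S_3)=\bH(S_1,S_2)+m_3$. Hence $\bH(S_k,k\in B)$ equals the
right side of (\ref{eq:d}) for every $B$, and (\ref{eq:rate}) yields
(\ref{eq:d}).

The left sides of (\ref{eq:h1}), (\ref{eq:h3}) and (\ref{eq:h5}) equal
$\bH(S_k|S_i,S_j)$, $\bH(S_k|S_j)$ and $\bH(S_k)$. Lemma
\ref{lem:cond} bounds them as required. The left side of (\ref{eq:h4})
is at most $\bH(S_k)-\bH(K_0)\le\bH(S_k|K_0)$. For $\ell\le x_k$, the
space $U_1\cap U_2\cap U_3$ equals $U_i\cap U_j$, which is transversal
to $\A_k$. So Lemma \ref{lem:cond} gives the bound
$c_k(U_1\cap U_2\cap U_3)$. This equals $c_k(U_i\cap U_j)$, because
$\A_k\subset U_k$ on the range of integration.

If $\mu=0$, then (\ref{eq:h2}) follows from (\ref{eq:h1}). Otherwise
$m_{123}=\bH(K_0)$, and (\ref{eq:com}) gives
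\[
m_k+\mu=\bH(S_k)-I_{ki}-I_{kj}+\bH(K_0)
\lesssim\bH(S_k)-\bH(K_{ki},K_{kj})\le\bH(S_k|K_{ki},K_{kj}).
\]
For $\ell\le x_k$, the space in (\ref{eq:h2}) equals $U_i+U_j$, so
Lemma \ref{lem:cond} applies once more. All the constraints thus hold
up to vanishing errors. The variables are bounded by (\ref{eq:h5}), and
we pass to the limit as before. \hfill\IEEEQED

\section{The Sum-DoF of Two Classes of $K$-User MIMO BCs}
In this section $\beta_k=\beta\in(0,1)$ for all $k$. Let $\bb=1-\beta$
and $\gamma=\min(\beta,\bb)$. In both schemes below, a user learns in
some slots the interference that it has to remove in others. This idea
comes from \cite{TJSP,HRC}.

\subsection{Arbitrary Receivers and $M\ge\sum_kN_k$}
Let $N_1\ge\dots\ge N_K$. We define numbers $p_k\in(0,1]$, their partial
sums $s_k$ (with $s_0=0$), and a step function $\nu$ equal to $N_k$ on
$[s_{k-1},s_k)$. Set $p_1=1$. For $k\ge2$, let $p_k$ solve
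\begin{equation}\label{eq:p}
\bb\int_{s_{k-1}-1}^{s_{k-1}-1+p_k}\big(\nu(s)-N_k\big)\,ds=\gamma N_k(1-p_k).
\end{equation}
On $[0,1]$, the left side is nondecreasing from $0$ and the right side
strictly decreases to $0$. So there is exactly one solution.

\begin{theorem}\label{thm:sum}
If $M\ge\sum_kN_k$, the sum-DoF equal
$N_1+\sum_{k=2}^KN_k(\beta-\gamma+\gamma p_k)$.
\end{theorem}
\begin{IEEEproof} See Appendix \ref{app:sum}. \end{IEEEproof}

\begin{remark}[An example]
For $(M,N_1,N_2,N_3)=(6,3,2,1)$ and $\beta=\frac12$, we get
$p_2=\frac23$, $p_3=\frac13$ and $\frac{23}6$ sum-DoF. The best pair of
users has $\frac{11}3$ sum-DoF. One common message on top of
zero-forced streams of power $P^\beta$ gives $\frac72$.
\end{remark}

\subsection{The Overloaded BC}
\begin{theorem}\label{thm:over}
Let $N_k=N$ for all $k$, let $M=mN$ for an integer $m$, and let
$m\le K\le2m-1$. The sum-DoF equal
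\[
N\Big(1+(m-1)\beta+\gamma\,\frac{K-m}{m+1}\Big).
\]
\end{theorem}
\begin{IEEEproof}
By Definition \ref{def:gen}, any $m$ of the $\A_k$ are independent, so
all the beams below exist. Use one phase for each set $D$ of $m$ active
users, all phases being equally long. In phase $D$, superpose the
following Gaussian codewords. Each has $N$ streams and reaches its
intended users with full rank.
\begin{enumerate}
\item For each $j\notin D$, a message $W_{D\cup\{j\}}$ with $N\gamma$
DoF, sent to user $j$ with power of order $P$ and nulled at the
estimates of the other inactive users.
\item A message with $N\bb$ DoF, sent to all active users with power of
order $P$ and nulled at the estimates of all inactive users.
\item For each active user, a message with $N\beta$ DoF, sent with
power $P^\beta$ and nulled at the estimates of the other active users.
\end{enumerate}
The same message $W_B$ is used in all $m+1$ phases $D\subset B$. An
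inactive user sees interference of power
$O(P^{\bb}+P^\beta)=O(P^{1-\gamma})$ and decodes the message sent to
it. Thus every member of $B$ learns $W_B$. An active user can then
cancel all signals of the first kind and decode the other two kinds
successively. Counting each $W_B$ once, we obtain
$N(\bb+m\beta+\gamma\frac{K-m}{m+1})$ DoF, as claimed.

For the converse, average (\ref{eq:outer}) over all orderings of the
$K$ users, and fix $x$. At depth $\ell$, suppose that $e$ users have
$\ell\le x_k+\beta$, and that $e'$ of them have $\ell\le x_k$. If
$e'=0$, the sum of the integrands is $N\min(m,e)$. Otherwise, the terms
vanish after the first of the $e'$ users, whose mean position among the
$e$ users is $(e+1)/(e'+1)$. The averaged sum is then at most
$N(e+1)/(e'+1)$.

For $\ell_0\in(0,\beta]$, let $r$ be the number of depths
$\ell_i=\ell_0+i\beta$, $i\ge0$, that lie in $(0,1]$. Along these
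depths, $e_0=K$, $e'_i=e_{i+1}$ and $e_r=0$. Let $e$ be the last
nonzero $e_i$. The contribution of these depths, divided by $N$, is at
most
\[
r-1+\sum_{i:\,e_{i+1}>0}\frac{e_i-e_{i+1}}{e_{i+1}+1}+\min(m,e)
\le r-1+\frac{K-e}{e+1}+\min(m,e).
\]
If $r=1$, then $e=K$ and this equals $m$. In general, it is convex in
$e$ on $[1,m]$ and decreasing for $e\ge m$. Since $(K+1)/2\le m$, it is
at most $r-1+m+\frac{K-m}{m+1}$. Finally, $\int_0^\beta r\,d\ell_0=1$,
and $r\ge2$ on a set of measure $\gamma$. Integrating over $\ell_0$
gives the bound.
\end{IEEEproof}

\begin{remark}[The gain from additional users]
Users beyond the first $m$ add no sum-DoF when $\beta=0$ or $\beta=1$,
but they do for every intermediate $\beta$. For $M=2$, $N=1$ and
$\beta=\frac12$, a third user raises the sum-DoF from $\frac32$ to
$\frac53$.
\end{remark}

\section{Conclusion}
A reduction of the MIMO BC to a deterministic problem about cuts was
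obtained under an entropy-rate assumption on the channel errors. It
shows exactly when time division is DoF-region optimal, determines the
three-user DoF region for all antenna numbers and CSIT qualities, and
gives the sum-DoF of two classes of $K$-user channels. The entire
region for $K\ge4$ remains open. Our three-user argument relies on the
finite normal form of three subspaces, which has no analogue for four.

\appendices
\section{Proof of Lemma \ref{lem:lin}}\label{app:lin}
The set in the lemma is a polymatroid. By time sharing, it suffices to
achieve its greedy vertices. Given an ordering of the users, build a
basis of $\mathbb{Q}^{1\times p}$ by adding as many vectors as possible
from each $Q_k$ in turn, say $p_k$, and then completing it. Change
coordinates so that this is the standard basis, and scale the
$\Lambda_{tl}$ to be integer matrices. We must achieve $d_k=p_k/(LT)$.
The proof uses only that the noise is i.i.d.\ and that $G_k$ is
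stationary and ergodic with finite-dimensional densities. These
properties survive the coordinate changes of Section \ref{sec:inner}.

We use a layered constellation, as in \cite{CJS}. Fix $\eta\in(0,1)$,
and let $b=\lfloor P^{(1-\eta)/(2L)}\rfloor$ and
$q=\lfloor b^{1-\eta}\rfloor$. For $u\in\mathbb{Z}[\mathrm{i}]^p$ with
real and imaginary parts in $\{0,\dots,q-1\}$, send
\[
X(t)=\sqrt P\sum_{l=1}^Lb^{-l}\Lambda_{tl}u,\qquad t=1,\dots,T.
\]
The power is $o(P)$. Fix $k$, write $e=e_k(t)$ and $f=f_k(t)$, and put
\[
z_u(t)=\sum_{l\le e}b^{e-l}A_k\Lambda_{tl}u\in\mathbb{Z}[\mathrm{i}]^{N_k},
\qquad
y_u(t)=P^{-\beta_k/2}\sum_{l\le f}b^{e-l}\Lambda_{tl}u .
\]
Suppose that $\|G_k(t)\|,\|Z_k(t)\|\le R$ for all $t\le T$. Since
$b^{e-f}\le P^{\beta_k/2}$, there is $\eta'>0$ such that, for large
$P$,
\[
\big\|b^eY_k(t)/\sqrt P-z_u(t)-G_k(t)y_u(t)\big\|
\le C_R\big(q/b+P^{-\eta/2}\big)\le P^{-\eta'} .
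\]
The receiver selects any $u'$ in the constellation that satisfies the
final bound for all $t$. If $Q_ku'\ne Q_ku$, then $v=u-u'$ satisfies
$Q_kv\ne0$ and
\begin{equation}\label{eq:conf}
\|z_v(t)+G_k(t)y_v(t)\|\le2P^{-\eta'}\quad\text{for all }t\le T.
\end{equation}

Consider any integer vector $v$ with entries $O(q)=o(b)$. If $z_v=0$,
then all the digits $A_k\Lambda_{tl}v$ with $l\le e_k(t)$ vanish. Then
$Q_kv=0$ by (ii), and $y_v=0$ by (i). Consequently, the sequence $z_v$
in (\ref{eq:conf}) is nonzero, and by linearity it determines $y_v$.

If $z_v(t)\ne0$, then (\ref{eq:conf}) forces
$\|y_v(t)\|\ge\|z_v(t)\|/(2R)$. It therefore holds on a fraction at
most $C_R(P^{-\eta'}/\|z_v(t)\|)^{2N_k}$ of the volume of the ball
$\|G_k(t)\|\le R$. The sum of $\|z\|^{-2N_k}$ over the nonzero
$z\in\mathbb{Z}[\mathrm{i}]^{N_k}$ with $\|z\|\le C\sqrt P$ is
$O(\log P)$. By a union bound over the sequences $z_v$, an error is
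possible on a fraction at most
\[
\big(1+C_RP^{-2N_k\eta'}\log P\big)^T-1\longrightarrow0
\]
of the product of the $T$ balls. Since $(G_k(t))_{t\le T}$ has a
density, the probability of this set also tends to $0$.

Let $\epsilon>0$, and take $R$ and then $P$ large. We have found an
event, depending only on $(G_k,Z_k)$ and of probability less than
$\epsilon/T$, outside which user $k$ recovers $Q_ku$ for every $u$. In
particular, it recovers its $p_k$ coordinates of $u$. Repeat the scheme
over consecutive blocks. The joint process $(G_k,Z_k)$ is ergodic. The
ergodic theorem, applied to all windows of length $T$, shows that the
fraction of bad blocks is eventually below $\epsilon$ almost surely. An
outer Gilbert--Varshamov code of relative distance $3\epsilon$ over the
alphabet of size $q^{2p_k}$ corrects these blocks. Its rate is at least
$1-3\epsilon-o(1)$ as $q\to\infty$. Thus
$d_k=(1-3\epsilon)(1-\eta)^2p_k/(LT)$ is achievable for all $k$ at
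once, and the lemma follows. \hfill\IEEEQED

\section{Necessity in Theorem \ref{thm:td}}\label{app:td}
If the condition fails, there are users $k\in\mathcal{I}$ and $j\ne k$
such that either $r_j>r_k$, or $r_j=r_k$ and $\beta_j\ge\beta_k$. Serve
only these two users, and apply the inner bound in Remark
\ref{rem:two}.

In the first case, take $x_k=0$, $x_j=1-\beta_j$, $m_k=0$,
$m_{jk}=\beta_kr_k$ and $m_j=r_j-\beta_kr_k$. This achieves
$(d_k,d_j)=(\beta_kr_k,\,r_j-\beta_kr_k)$.

In the second case, let $r=r_j=r_k<M$ and $g=\min(r,M-r)\ge1$. Take
$x_j=x_k=1-\beta_j$, $m_k=c_k(U_j)=g\beta_k$,
$m_j=c_j(U_k)=g\beta_k+r(\beta_j-\beta_k)$ and $m_{jk}=r-m_j$. Then
$m_k+m_{jk}=c_k(0)$ and $m_j+m_{jk}=c_j(0)$, so
$(d_k,d_j)=(g\beta_k,r)$ is achieved. Both points lie outside
(\ref{eq:td}). \hfill\IEEEQED

\section{Proof of Theorem \ref{thm:sum}}\label{app:sum}
The $\A_k$ are independent, so we may take them to be disjoint blocks
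of coordinates. Let $D_i=\{1,\dots,i\}$.

\step{Step I (a random ordering)} Pick $\theta$ uniformly on
$\mathbb{R}/\mathbb{Z}$. Mark user $k$ if $\theta\in[s_{k-1},s_k)$
modulo $1$, which has probability $p_k$. User 1 is always marked. List
the marked users by decreasing index, followed by the unmarked users by
increasing index. By Theorem \ref{thm:outer}, the sum-DoF are at most
the maximum over $x$ of
\[
\E_\theta\sum_kN_k\Big(x_k+\beta-\max_{j\text{ before }k}x_j\Big)^+ .
\]
This function is convex on each simplex on which the order of the $x_k$
is fixed. Its maximum is therefore attained at a vertex, where
$x_k=\bb$ on some set $D$ and $x_k=0$ elsewhere. Its value there is
$\beta\sum_kN_k+\Phi(D)$, where $\Phi(\emptyset)=0$ and, with $k(D)$
denoting the first member of $D$ in the list,
\begin{equation}\label{eq:Phi}
\Phi(D)=\E_\theta\Big[\bb N_{k(D)}-\gamma\sum_{j\notin D,\ j\text{ after }k(D)}N_j\Big].
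\end{equation}

\step{Step II (the converse)} Suppose that $i=\min D>1$. Adding
$D_{i-1}$ to $D$ does not decrease the bracket in (\ref{eq:Phi}).
Indeed, if $D$ has a marked member, then $k(D)$ is unchanged and the
sum can only lose terms. Otherwise, $k(D)$ changes from $i$ to a
smaller index, and the sum still runs over the unmarked $j>i$ outside
$D$.

Now suppose that $1\in D$, and add the smallest $j\notin D$. If $j$ is
unmarked, the bracket gains $\gamma N_j$. If $j$ is marked, write
$\theta\equiv s\in[s_{j-1},s_j)$. The largest marked index below $j$
then has $\nu(s-1)$ antennas. If $j$ becomes the first member of $D$,
the bracket loses $\bb(\nu(s-1)-N_j)\ge0$; otherwise it gains. By
(\ref{eq:p}), $\Phi(D\cup\{j\})\ge\Phi(D)$, with equality for
$D=D_{j-1}$. Since also $\Phi(D_K)\ge0$, we have for every $D$
\[
\Phi(D)\le\Phi(D_K)=\dots=\Phi(D_1)=\bb N_1-\gamma\sum_{j\ge2}N_j(1-p_j).
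\]
Adding $\beta\sum_kN_k$ gives the value in the theorem.

\step{Step III (achievability)} Let $\lambda_i=\nu(s_i-1)$. We choose
$0=\tau_0\le\dots\le\tau_K=1$ so that, with $q_i=\tau_i-\tau_{i-1}$,
\begin{equation}\label{eq:tau}
\gamma N_j\tau_{j-1}=\bb\sum_{i\ge j}q_i(\lambda_i-N_j)^+\quad\text{for all }j.
\end{equation}
For $j=1$, both sides vanish. For $j=K,\dots,2$ in turn, solve for
$\tau_{j-1}\in[0,\tau_j]$. At $\tau_{j-1}=0$, the left side is at most
the right. At $\tau_{j-1}=\tau_j$, it is at least the right: this is
clear for $j=K$, and otherwise follows from the equation for $j+1$ and
$N_j\ge N_{j+1}$. So a solution exists.

In a fraction $q_i$ of the slots, use the cut $\bb$ for the users in
$D_i$ and $0$ for the others. Take an amount $\bb\lambda_iq_i$ of
symbols of type $D_i$, and an amount $N_j(\beta-\gamma\tau_{j-1})$ of
private symbols for each user $j$. Let $Q_j$ be spanned by the private
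symbols of user $j$ and the symbols of the types $D_i\ni j$. Place each
of these symbols once in a coordinate of $\A_j$, at a depth at most
$x_j+\beta$. This ensures (ii) of Lemma \ref{lem:lin}. Condition (i)
holds if every symbol placed above the cut of a user $k$ belongs to
$Q_k$.

The private symbols exactly fill the positions at depths greater than
$\bb$. In the slots of $D_i$, the remaining positions of user $j$
amount to $\bb N_jq_i$ if $i\ge j$, and to $\gamma N_jq_i$ if $i<j$.
They can carry any type $D_h$ with $h\ge\max(i,j)$. Hence the placement
is possible if
\[
\bb\sum_{i=j}^h\lambda_iq_i\le\gamma N_j\tau_{j-1}+\bb N_j\sum_{i=j}^hq_i
\quad\text{for all }h\ge j,
\]
and this follows from (\ref{eq:tau}). After discretizing as in Section
\ref{sec:inner}, Lemma \ref{lem:lin} achieves the sum-DoF
\begin{equation}\label{eq:ach}
\beta\sum_jN_j+\bb\sum_i\lambda_iq_i-\gamma\sum_jN_j\tau_{j-1}.
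\end{equation}
Since $\nu$ is nonincreasing,
$\E_\theta N_{k(D_i)}=\int_{s_i-1}^{s_i}\nu(s)\,ds
=\lambda_i-\sum_{j\le i}p_j(\lambda_i-N_j)^+$. Therefore
\[
\Phi(D_i)=\bb\lambda_i-\bb\sum_{j\le i}p_j(\lambda_i-N_j)^+
-\gamma\sum_{j>i}N_j(1-p_j).
\]
Multiply by $q_i$, sum over $i$, and use (\ref{eq:tau}). This shows
that (\ref{eq:ach}) equals $\beta\sum_jN_j+\sum_iq_i\Phi(D_i)$, which
is the bound of Step II. \hfill\IEEEQED

\end{document}
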